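\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Top}{\operatorname{Top}}

\begin{document}

\title[Absolutely dicritical foliations of cusp type]{An elementary proof of the classification of absolutely dicritical foliations of cusp type.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Genzmer's classification of the germs of foliations topologically equivalent to the levels of $\frac{y^{2}+x^{3}}{xy}$. The conjugacy to the normal form is obtained explicitly, by cutting the Taylor series of a local first integral in two.
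\end{abstract}
\maketitle

The analytic moduli space of a degenerate singularity of holomorphic foliation can rarely be described completely. Y.~Genzmer \cite{Gen} found a topological class for which it can, and computed this space by means of Mattei's theory of unfoldings. The aim of this article is to obtain his result by a direct construction, with no deformation theory.

\bigskip

Let $E:(M,D)\to(\C^{2},0)$ be the blowing-up of the origin followed by the blowing-up of a point of the exceptional curve. Then $D=D_{1}\cup D_{2}$, where $D_{k}$ is a rational curve of self-intersection $-k$, and the two curves cross at one point $p$. A germ of foliation $\F$ is \emph{absolutely dicritical of cusp type}, or simply \emph{of cusp type}, if for some such $E$ the foliation $E^{*}\F$ is regular and everywhere transverse to $D_{1}$ and to $D_{2}$. The map $E$ is determined by $\F$, its second center being the only singular point left by the first blowing-up. Following the leaves near $p$ gives a germ of biholomorphism $\sigma:(D_{2},p)\to(D_{1},p)$, the \emph{transversal structure} of $\F$. We write $\Top(\F)$ for the set of germs of foliations topologically equivalent to $\F$, and $\sim$ for analytic equivalence.

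\begin{thm}[Genzmer]\label{thm:main}
Let $\F$ be absolutely dicritical of cusp type. Then $\Top(\F)$ consists exactly of the absolutely dicritical foliations of cusp type, and $\Top(\F)/\!\sim$ is in bijection with the quotient of $\C\{z\}$ by the $\C^{*}$-action
\[
(\epsilon\cdot f)(z)=\epsilon^{2}f(\epsilon z).
\]
\end{thm}

The series attached to a foliation is the Schwarzian derivative
\[
S(\sigma)=\frac{\sigma'''}{\sigma'}-\frac{3}{2}\Bigl(\frac{\sigma''}{\sigma'}\Bigr)^{2}
\]
of its transversal structure, read in the coordinates of Definition \ref{def:adapted}. In the description of $\Top(\F)$, the words ``of cusp type'' are left implicit in \cite[Theorem~1]{Gen}. They are needed, as the radial foliation shows.

\bigskip

The only earlier proof we know is that of \cite{Gen}. It linearizes the foliation along each $D_{k}$ by a theorem of Camacho, Movasati and Sad \cite{CMS}. It then normalizes the gluing map by a deformation argument, which rests on Mattei's semi-universal unfoldings \cite{Mat} and on the dimension of a cohomology group. Finally it computes how the automorphisms of the two pieces act on the remaining parameters. Among related works, Cano and Corral \cite{CC} construct absolutely dicritical foliations for every sequence of blowing-ups, Truong \cite{Tru} proves finite determinacy when the transversal structures are fixed, and Calsamiglia and Genzmer \cite{CG} classify the foliations that are regular after one blowing-up.

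The proof below consists of three observations.
\begin{enumerate}
\item In suitable coordinates $(u,v)$ at $p$, a local first integral is $u+v$ up to terms of order three. This is a $3\times3$ linear system.
\item Its Taylor series is then a sum $s_{1}+s_{2}$ where $s_{k}$ converges along the whole of $D_{k}$. These two functions linearize the two pieces and normalize their gluing \emph{at the same time}.
\item Two normal forms are topologically conjugate by a map that acts on one variable only.
\end{enumerate}
We take from \cite{Gen} the glued models, the use of the Schwarzian derivative, and the idea of extending $\sigma$ to a global homeomorphism. The sorting of monomials according to the curve along which they extend also appears there, for infinitesimal unfoldings. The new point is to apply it to the first integral itself, which solves the nonlinear problem in one step.

No statement of \cite{Gen} is used. Apart from the extension theorems of Riemann, Levi and Remmert--Stein, we quote three classical facts. The last two serve only in Proposition \ref{prop:closed}, where they replace the equidesingularization theorem invoked in \cite{Gen}.
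\begin{itemize}
\item[(A)] A smooth rational curve of self-intersection $-1$ in a smooth complex surface is the exceptional curve of the blowing-up of a point in a smooth surface \cite[III.4]{BHPV}.
\item[(B)] The intersection number of two plane branches is invariant under homeomorphisms of $(\C^{2},0)$ that send them to plane branches \cite[\S8.4]{BK}.
\item[(C)] The Milnor number $\dim_{\C}\C\{x,y\}/(a,b)$ of a foliation $a\,dx+b\,dy=0$ with an isolated singularity is a topological invariant \cite[Theorem~A]{CLS}.
\end{itemize}

\section{Normal forms.}

\subsection{Model foliations.}

For $k=1,2$, let $N_{k}$ be the surface covered by two copies of $\C^{2}$ with coordinates
\[
(z_{k},\,s_{k})\qquad\text{and}\qquad(1/z_{k},\,z_{k}^{k}s_{k}).
\]
It is the line bundle of degree $-k$ over $\mathbb{P}^{1}$, and we foliate it by its fibers $z_{k}=\mathrm{const}$. Let $\Sigma$ be the set of convergent series $\sigma(z)=z+O(z^{3})$. For $\sigma\in\Sigma$, we glue $N_{1}$ and $N_{2}$ near the origins of their first charts by
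\begin{equation}\label{eq:glue}
s_{1}+s_{2}=z_{1}=\sigma(z_{2}).
\end{equation}
More precisely, these relations make $(s_{1},s_{2})$ a local chart on both surfaces. Choose $r>0$ such that both local charts contain the closed bidisc of radius $r$, and glue the open sets $\{|s_{k}|<r\}\subset N_{k}$ along the open bidisc. No boundary point of the bidisc lies in both open sets, so the resulting surface is Hausdorff. The two zero sections cross transversally at one point, and the two fibrations form a regular foliation transverse to both.

By (A) we can contract the zero section of $N_{1}$, and then that of $N_{2}$, whose self-intersection has become $-1$. The foliation extends to the resulting point, by Levi's theorem applied to its slope. We obtain a foliation of cusp type, denoted by $\F_{\sigma}$. Up to the sign of $s_{2}$, this is the construction of $\F_{\sigma,0}$ in \cite{Gen}.

\begin{rem}\label{rem:glue}
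Let $\F$ and $\F'$ be of cusp type. Suppose that two germs of homeomorphisms $\Phi_{k}:(M,D_{k})\to(M',D'_{k})$, $k=1,2$, conjugate the lifted foliations and agree near $p$. Then they glue along $D$, as do their inverses, and they descend to a topological equivalence between $\F$ and $\F'$. If the $\Phi_{k}$ are biholomorphic, so is this equivalence, by Riemann's theorem.
\end{rem}

\subsection{Adapted coordinates.}

Call coordinates $(x,y)$ on $(\C^{2},0)$ \emph{compatible} with $E$ if the second center of $E$ is the direction of $y=0$. We then set
\[
u=y/x,\quad v=x^{2}/y,\qquad\text{so that}\quad x=uv,\quad y=u^{2}v.
\]
The surface $M$ is covered by the three charts
\[
(u,v),\qquad(1/u,\,u^{2}v)=(x/y,\,y),\qquad(1/v,\,uv)=(y/x^{2},\,x).
\]
The first is centered at $p$, and in it $D_{1}=\{u=0\}$ and $D_{2}=\{v=0\}$. The function $u$ identifies $D_{2}$ with $\mathbb{P}^{1}$, and $v$ does the same for $D_{1}$. The other two charts are centered at the points $u=\infty$ of $D_{2}$ and $v=\infty$ of $D_{1}$. In them, the curves $1/u=0$ and $1/v=0$ are the strict transforms of the axes. We write $O_{n}$ for a holomorphic germ at $p$ of order at least $n$.

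Any other compatible coordinates have the form
\[
X=a(x+\lambda y)\bmod(x,y)^{2},\qquad Y=b(y+\mu x^{2})\bmod(xy,y^{2},x^{3}),
\]
with $ab\neq0$. Hence $X=ax(1+\lambda u+O_{2})$ and $Y=by(1+\mu v+O_{2})$, and the functions $U=Y/X$ and $V=X^{2}/Y$ are
\begin{equation}\label{eq:change}
U=\alpha u\,(1-\lambda u+\mu v+O_{2}),\qquad V=\beta v\,(1+2\lambda u-\mu v+O_{2}).
\end{equation}
Here $(\alpha,\beta)=(b/a,a^{2}/b)$ can take any value in $(\C^{*})^{2}$.

If $\F$ is of cusp type, the leaves through the points of $D\setminus\{p\}$ are graphs in the last two charts. They project to separatrices
\begin{equation}\label{eq:sep}
A_{\lambda}:\ x+\lambda y+O(y^{2})=0,\qquad B_{\mu}:\ y+\mu x^{2}+O(x^{3})=0\qquad(\lambda,\mu\in\C).
\end{equation}
The two left-hand sides are compatible coordinates, with parameters $\lambda$, $\mu$ and $\alpha=\beta=1$.

\begin{defn}\label{def:adapted}
Compatible coordinates are \emph{adapted} to $\F$ if both axes are invariant and $E^{*}\F$ has a first integral $t=u+v+O_{3}$ at $p$.
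\end{defn}

In such coordinates the transversal structure $v=\sigma(u)$ is given by $t(u,0)=t(0,v)$, so it belongs to $\Sigma$.

\begin{lem}\label{lem:adapted}
Every foliation of cusp type has adapted coordinates. If $(x,y)$ and $(X,Y)$ are both adapted, there is $\epsilon\in\C^{*}$ such that $U=\epsilon u$ on $D_{2}$ and $V=\epsilon v$ on $D_{1}$. For given $(x,y)$, every $\epsilon$ occurs.
\end{lem}

\begin{proof}
The quadratic forms
\[
q_{1}=2uv-u^{2},\qquad q_{2}=uv-v^{2},\qquad q_{3}=(u+v)^{2}
\]
are a basis, since their determinant with respect to $u^{2},uv,v^{2}$ is $-5$. When $\alpha=\beta$, formula \eqref{eq:change} gives
\begin{equation}\label{eq:sum}
U+V=\alpha\,(u+v+\lambda q_{1}+\mu q_{2})+O_{3}.
\end{equation}

Start with any compatible coordinates and a submersive first integral $t$ vanishing at $p$. By transversality, both partial derivatives of $t$ at $p$ are nonzero. After rescaling $x$ and $y$ we can therefore write
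\[
t=u+v+\lambda q_{1}+\mu q_{2}+\kappa q_{3}+O_{3}.
\]
Take for $X$ and $Y$ the equations \eqref{eq:sep} of $A_{\lambda}$ and $B_{\mu}$. Then $t-\kappa t^{2}=U+V+O_{3}$ by \eqref{eq:sum}, so $(X,Y)$ is adapted.

If two systems are adapted, one first integral is a function of the other, so $U+V=\epsilon(u+v+\kappa q_{3})+O_{3}$ for some $\epsilon\neq0$ and some $\kappa$. The linear terms give $\alpha=\beta=\epsilon$, and then \eqref{eq:sum} gives $\lambda=\mu=0$. On $D_{2}$, the function $U$ is thus a homography in $u$ of the form $\epsilon u+O(u^{3})$, hence equal to $\epsilon u$. Likewise $V=\epsilon v$ on $D_{1}$. Finally, the coordinates $(\epsilon^{2}x,\epsilon^{3}y)$ are adapted and realize $\epsilon$.
\end{proof}

\subsection{Splitting of the first integral.}

\begin{thm}\label{thm:normal}
Let $\F$ be of cusp type, with transversal structure $\sigma\in\Sigma$ in some adapted coordinates. Then $\F\sim\F_{\sigma}$.
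\end{thm}

\begin{proof}
By transversality, $v|_{D_{1}}$ and $u|_{D_{2}}$ extend uniquely to $\mathbb{P}^{1}$-valued first integrals $z_{1}$ and $z_{2}$, which are submersions near $D_{1}$ and $D_{2}$ respectively. Near $p$ we have $z_{1}=\sigma(z_{2})$. Moreover $z_{1}$ is a function of $t=u+v+O_{3}$ that equals $v$ on $u=0$, so
\[
z_{1}=u+v+\sum_{i+j\geq3}c_{ij}u^{i}v^{j},\qquad|c_{ij}|\leq R^{i+j}
\]
for some $R\geq1$.

\textbf{Step 1 -} We write $z_{1}=s_{1}+s_{2}$ with
\[
s_{1}=u\Bigl(1+\sum_{i>j}c_{ij}u^{i-1}v^{j}\Bigr),\qquad
s_{2}=v\Bigl(1+\sum_{i\leq j}c_{ij}u^{i}v^{j-1}\Bigr),
\]
both sums being restricted to $i+j\geq3$.

In the first sum $i\geq2$ and $j\leq i-1$. So each monomial is a product of $n=i-1\geq1$ factors taken among $u$ and $uv$. As the charts show, these two functions are holomorphic near the whole of $D_{1}$ and vanish on it.

In the second sum $j\geq2$, hence $i\leq j\leq2(j-1)$. So each monomial is a product of $n=j-1\geq1$ factors taken among $v$, $uv$ and $u^{2}v$. These three functions are holomorphic near the whole of $D_{2}$ and vanish on it.

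For a given $n$, each sum has at most $n+2$ terms, with coefficients bounded by $R^{2n+2}$. It therefore converges normally where its factors have modulus less than $1/(2R^{2})$. Thus $s_{1}/u$ is holomorphic near $D_{1}$ and equal to $1$ on $D_{1}$, and $s_{2}/v$ is holomorphic near $D_{2}$ and equal to $1$ on $D_{2}$.

\textbf{Step 2 -} Consider the map $\Phi_{2}=(z_{2},s_{2})$, with values in $N_{2}$. At the points of $D_{2}$ where $u\neq\infty$, it reads $(u+O(v),\,v+O(v^{2}))$ and is a local biholomorphism. At $u=\infty$ the curve $1/u=0$ is a leaf, because the axes are invariant. So $1/z_{2}$ and $1/u$ are reduced equations of the same curve, and $z_{2}/u$ is a unit. Hence $1/z_{2}$ and $z_{2}^{2}s_{2}$ are the coordinates $1/u$ and $u^{2}v$ multiplied by units, and $\Phi_{2}$ is a local biholomorphism there too. Since $\Phi_{2}$ maps the compact curve $D_{2}$ bijectively onto the zero section, it is a biholomorphism between neighborhoods of these curves.

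The same argument applies to $\Phi_{1}=(z_{1},s_{1})$ along $D_{1}$, comparing $(1/z_{1},z_{1}s_{1})$ with $(1/v,uv)$. Both maps send leaves to fibers. Near $p$ their components satisfy \eqref{eq:glue}, so they agree as maps into the glued surface. We conclude by Remark \ref{rem:glue}.
\end{proof}

\section{Topological classification.}

\begin{prop}\label{prop:trivial}
All foliations of cusp type lie in one topological class.
\end{prop}

\begin{proof}
By Lemma \ref{lem:adapted} and Theorem \ref{thm:normal}, it suffices to compare $\F_{\sigma}$ with $\F_{\mathrm{Id}}$. Let $\chi$ be a smooth compactly supported function on $\C$, equal to $1$ near $0$, and for small $\rho>0$ put
\[
h(z)=z+\chi(z/\rho)\,(\sigma(z)-z).
\]
The differential of $h-\mathrm{Id}$ is uniformly $O(\rho^{2})$. So for $\rho$ small $h$ is a homeomorphism of $\C$, equal to $\sigma$ near $0$ and to the identity near $\infty$. Take $\Phi_{1}=\mathrm{Id}$ on $N_{1}$ and $\Phi_{2}(z_{2},s_{2})=(h(z_{2}),s_{2})$ on $N_{2}$. Near the crossing point, these maps carry the gluing \eqref{eq:glue} for $\sigma$ to the gluing for $\mathrm{Id}$. Remark \ref{rem:glue} applies.
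\end{proof}

\begin{prop}\label{prop:closed}
A foliation $\G$ topologically equivalent to a foliation of cusp type is of cusp type.
\end{prop}

\begin{proof}
The levels of $\frac{y^{2}+x^{3}}{xy}=u+v$ form a foliation of cusp type, as one sees in the three charts. By Proposition \ref{prop:trivial}, $\G$ is topologically equivalent to it. It is defined by $y(2x^{3}-y^{2})\,dx+x(y^{2}-x^{3})\,dy$, so its Milnor number is $1+3+2+6=12$. By (C), that of $\G$ is also $12$.

\textbf{Step 1 -} By the Remmert--Stein theorem, the equivalence sends the curves \eqref{eq:sep} to separatrices of $\G$, for which we keep the same names. By (B), for distinct curves,
\[
A_{\lambda}\cdot A_{\lambda'}=A_{\lambda}\cdot B_{\mu}=1,\qquad B_{\mu}\cdot B_{\mu'}=2.
\]
So all these curves are smooth, and the $B_{\mu}$ have a common tangent. Let $E$ be the double blowing-up defined by this tangent. The strict transforms of the $A_{\lambda}$ meet $D_{2}$ at distinct points, and those of the $B_{\mu}$ meet $D_{1}$ at distinct points. As $E^{*}\G$ has finitely many singularities, neither $D_{1}$ nor $D_{2}$ is invariant.

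\textbf{Step 2 -} Choose coordinates whose axes $x=0$ and $y=0$ are some $A_{\lambda}$ and some $B_{\mu}$. Then $\G$ is defined by a form with an isolated zero
\[
\omega=ya\,dx+xb\,dy=xy\Bigl(P\,\frac{du}{u}+Q\,\frac{dv}{v}\Bigr),\qquad P=a+2b,\quad Q=a+b,
\]
with $a,b\in\C\{x,y\}$. Let $\nu_{k}$ be the vanishing order along $D_{k}$. For a series in $x,y$, the order $\nu_{2}$ is the least value of $i+j$ over its monomials $x^{i}y^{j}$, and $\nu_{1}$ is the least value of $i+2j$. Therefore
\begin{equation}\label{eq:chain}
\nu_{2}(P)<\nu_{2}(Q)\leq\nu_{1}(Q)<\nu_{1}(P)\leq2\nu_{2}(P),
\end{equation}
where the two strict inequalities express that $D_{2}$ and $D_{1}$ are not invariant.

If $\nu_{2}(P)\geq3$, then $ya$ and $xb$ have multiplicity at least $4$, and the Milnor number is at least $16$. Hence $\nu_{2}(P)\leq2$, and \eqref{eq:chain} can only read $2<3\leq3<4\leq4$. It follows that $P$ contains the monomial $y^{2}$ and no other with $i+j=2$, and that $Q$ contains $x^{3}$ and no other with $i+2j=3$. In other words,
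\[
P=u^{4}v^{2}\tilde{P},\qquad Q=u^{3}v^{3}\tilde{Q},
\]
where $\tilde{P}|_{v=0}$ and $\tilde{Q}|_{u=0}$ are nonzero constants. In the first chart $E^{*}\G$ is defined by $\tilde{P}\,du+\tilde{Q}\,dv$, so it is regular and transverse to $D_{1}$ and $D_{2}$. This chart misses only the two points where $A_{\lambda}$ and $B_{\mu}$ meet $D$, and another choice of $\lambda$ and $\mu$ covers them.
\end{proof}

\section{Moduli space.}

It remains to check that each model has the expected invariant.

\begin{lem}\label{lem:real}
For every $\sigma\in\Sigma$, the foliation $\F_{\sigma}$ has transversal structure $\sigma$ in some adapted coordinates.
\end{lem}

\begin{proof}
Let $L_{k}$ be the leaf $z_{k}=\infty$ of the model. By \eqref{eq:sep}, there are compatible coordinates whose axes are the images of $L_{2}$ and $L_{1}$. Rescale them so that $z_{1}=u+v+O_{2}$, and hence also $z_{2}=u+v+O_{2}$. On $D_{1}$, the coordinates $z_{1}$ and $v$ have the same zero, the same pole and the same derivative at $p$, so they coincide. Likewise $z_{2}=u$ on $D_{2}$. Thus the transversal structure is $\sigma$, and $z_{1}=\sigma(z_{2})$ has no term in $u^{2}$ or $v^{2}$.

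Near $D_{1}$, both $s_{1}$ and $u$ have divisor $D_{1}+L_{1}$. Near $D_{2}$, both $s_{2}$ and $v$ have divisor $D_{2}+2L_{2}$. So $s_{1}/u$ and $s_{2}/v$ are holomorphic along the compact curves $D_{1}$ and $D_{2}$ respectively, hence constant on them. Therefore $z_{1}=s_{1}+s_{2}$ has no term in $uv$ either, and the coordinates are adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The description of $\Top(\F)$ is given by Propositions \ref{prop:trivial} and \ref{prop:closed}.

Let $\C^{*}$ act on $\Sigma$ by $\sigma_{\epsilon}(z)=\sigma(\epsilon z)/\epsilon$. By Lemma \ref{lem:adapted}, the transversal structures of a foliation of cusp type, read in all its adapted coordinates, form exactly one orbit. An analytic equivalence carries adapted coordinates to adapted coordinates, so we get a map
\[
\Top(\F)/\!\sim\ \longrightarrow\ \Sigma/\C^{*}.
\]
It is injective by Theorem \ref{thm:normal} and surjective by Lemma \ref{lem:real}.

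For each $f\in\C\{z\}$, the third order differential equation $S(\sigma)=f$ has exactly one holomorphic solution with $\sigma(0)=0$, $\sigma'(0)=1$ and $\sigma''(0)=0$. So $S:\Sigma\to\C\{z\}$ is a bijection. Since $S(\sigma_{\epsilon})(z)=\epsilon^{2}S(\sigma)(\epsilon z)$, it identifies $\Sigma/\C^{*}$ with $\C\{z\}/\C^{*}$.
\end{proof}

\end{document}
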